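# Complete Axioms for Regular Cost Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular cost functions are denoted by regular expressions with a second star, whose number of iterations must stay bounded. We give a finite, sound and complete axiomatisation of their equivalence. It splits Salomaa's unique solution rule in two: the bounded star is the least solution of a guarded linear equation, and the Kleene star is the greatest. We also give a finite quasi-equational axiomatisation without side conditions, and a purely equational one. Finally, we extend completeness to cost functions on infinite words and to the $\omega B$-regular languages.

## 1 Introduction

Equational reasoning about regular expressions has been studied since the 1960s. Redko showed that no finite set of equations suffices [22]. Three kinds of complete system have since become standard. Salomaa's has a rule saying that guarded equations have unique solutions [23]. Those of Archangelsky and Gorshkov [1] and Kozen [17] consist of finitely many quasi-equations. Krob's consists of infinitely many equations [18].

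Regular cost functions [9, 10] extend regular languages so as to express the existence of bounds. They provide a common setting for the finite power property, limitedness of distance automata [15] and the star height problem [16]. Like regular languages, they can be described by automata, monoids, monadic logic and expressions, and their equivalence is decidable. Their expressions come from Bojańczyk and Colcombet's work on boundedness in infinite words [5]. Besides $e^*$ they have an iteration $e^B$, read as "repeat $e$ a bounded number of times".

The classical completeness theorems are missing from this picture. We know of no earlier complete proof system for these expressions, on finite or infinite words, and the usual rules are unsound. Both $a^B$ and $a^*$ solve $x=1+ax$, so Salomaa's rule fails. Kozen's induction rule for $*$ would prove $a^*\le a^B$, which says that the lengths of the words $a^k$ are bounded.

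We show that $e^Bf$ and $e^*f$ are the two extreme solutions of a guarded equation $x=f+ex$, and that this accounts for all valid laws. Our results are the following.

- We give a finite system in Salomaa's style, a finite quasi-equational system and an equational system (Section 3). All three are sound and complete (Sections 4 and 5).
- We show that a bound which may grow with the position in the word can be replaced by a constant bound (Theorem 5.1). This gives completeness, and also soundness of the greatest solution rule, which fails for nonregular cost functions.
- We extend the first system to a complete one for cost functions on infinite words, and deduce an axiomatisation of the $\omega B$-regular languages (Section 6).

Sections 7 and 8 discuss earlier work and remaining questions. Proofs omitted from the text are in the appendices.

## 2 Expressions with Bounded Iteration

Fix a finite alphabet $A$. *Expressions* are given by the grammar
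$$e,f ::= 0\mid 1\mid a\mid e+f\mid ef\mid e^*\mid e^B\qquad(a\in A).$$
The symbol $\circ$ stands for either $*$ or $B$. An expression without $B$ is *ordinary*, and $L(e)$ is then its usual language.

At each *level* $n\ge1$, an expression denotes a language $L_n(e)$. The clauses are the usual ones, together with
$$L_n(e^B)=\bigcup_{0\le k\le n}L_n(e)^k.$$
These languages increase with $n$. The *cost* of a word $w$ is $\inf\{n\mid w\in L_n(e)\}$.

**Definition 2.1.** Write $e\sqsubseteq f$ if for every $n$ there is a $k$ with $L_n(e)\subseteq L_k(f)$. Write $e\approx f$ if $e\sqsubseteq f$ and $f\sqsubseteq e$.

Thus $e\sqsubseteq f$ says that the cost given by $f$ is bounded on every set on which the cost given by $e$ is bounded. Up to the direction of the symbol, this is the *domination* preorder, and the $\approx$-classes of expressions are the *regular cost functions* [9, 10]. All operations are monotone for $\sqsubseteq$, and $e\sqsubseteq f$ holds exactly when $e+f\approx f$.

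**Example 2.2.** The expression $(b^*a)^Bb^*$ counts the occurrences of $a$, while $(a^Bb)^*a^B$ measures the longest block of $a$'s. For ordinary $e$, we have $e^*\approx e^B$ exactly when $L(e)$ has the finite power property.

An expression is *guarded* if its languages do not contain the empty word $\varepsilon$. This is a syntactic condition: $0$ and letters are guarded, a sum is guarded if both summands are, and a product is guarded if one factor is.

## 3 An Axiomatisation of Domination

All our systems include equational logic and the laws of idempotent semirings. We abbreviate $e+f=f$ to $e\le f$.

**Least and greatest solutions.** The system $\mathsf S$ has the axioms
$$\text{(B1)}\ \ e^B=1+ee^B\qquad\quad \text{(S1)}\ \ e^*=1+ee^*\qquad\quad \text{(S2)}\ \ (1+e)^*=e^*$$
and the rules
$$\text{(B2)}\ \ \frac{f+eg\le g}{e^Bf\le g}\qquad\qquad \text{(S3)}\ \ \frac{g\le f+eg\qquad e\text{ guarded}}{g\le e^*f}.$$

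**Quasi-equations.** Guardedness is not preserved by substitution, so it is useful to have a system without it. The system $\mathsf Q$ has (B1), (B2), the axioms
$$\text{(Q1)}\ \ (e+f)^*=(e^*f)^*e^*\qquad \text{(Q2)}\ \ (ef)^*=1+e(fe)^*f\qquad \text{(Q3)}\ \ 1^*=1$$
and the rule
$$\text{(Q4)}\ \ \frac{(e+f)^*g\le h(e+f)^*g+k}{(e+f)^*g\le(eh+f)^*(ek+g)}.$$

**Equations.** A *regular identity* is an equation between ordinary expressions over a set of variables whose two sides have the same language. A *$\circ$-instance* of it is obtained by reading all its stars as $\circ$ and then substituting expressions for the variables. The system $\mathsf E$ consists of all $*$-instances and all $B$-instances of regular identities, together with $e^B\le e^*$. Both stars are provably monotone in $\mathsf E$, since $e^\circ\le(e+f)^\circ$ is an axiom.

**Example 3.1.** A set of words has boundedly many $a$'s exactly when both the number and the lengths of the $a$-blocks are bounded. This is the equation $(b^*a^B)^Bb^*=(b^*a)^Bb^*$. To derive it in $\mathsf E$, put $c=b^*$. Then $c\le c^B\le c^*=c$, so the equation reduces to $(c^Ba^B)^Bc^B=(c^Ba)^Bc^B$, a $B$-instance of a regular identity.

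Our main theorem is the following.

**Theorem 3.2.** *For all expressions $e$ and $f$,*
$$e\sqsubseteq f\iff\mathsf E\vdash e\le f\iff\mathsf Q\vdash e\le f\iff\mathsf S\vdash e\le f.$$

In particular, the regular cost functions over $A$ form the free algebra on $A$ in the finitely axiomatised quasivariety $\mathsf Q$. Finitely many equations cannot suffice, since replacing $B$ by $*$ in them would contradict Redko's theorem.

The proof begins with two lemmas.

**Lemma 3.3.** *If $\mathsf E\vdash e=f$, then $e\approx f$.*

**Lemma 3.4.** *Every theorem of $\mathsf E$ is a theorem of $\mathsf Q$, and every theorem of $\mathsf Q$ is a theorem of $\mathsf S$.*

It remains to show that $\mathsf E$ is complete and that $\mathsf S$ is sound. The second claim depends on regularity.

**Example 3.5.** Let $g$ be the cost function whose $n$th level is
$$\{a^{k_1}b\cdots a^{k_j}b\mid j\ge0,\ k_i\le n+i\text{ for all }i\}.$$
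Then $g\sqsubseteq1+a^Bbg$, but $g\not\sqsubseteq(a^Bb)^*$. Each use of the premise of (S3) raises the level, and there is no bound on the number of uses.

## 4 Networks and Their Types

To derive $e\le f$, we turn $f$ into an automaton and cut $e$ into finitely many pieces that behave uniformly in that automaton. All equations and inequalities between expressions in this section are theorems of $\mathsf E$.

**Networks.** A *network* is a finite directed multigraph on states $1,\dots,N$. Its edges are labelled by letters or by $1$, which reads the empty word. Each state $i$ carries a symbol $\circ_i$, and is accordingly a *$*$-state* or a *$B$-state*.

To build the network of $f$, start with two $*$-states $\mathsf{in}$ and $\mathsf{out}$ and an edge labelled $f$ from the first to the second. As long as possible, refine an edge from $p$ to $q$ as follows.

- An edge labelled $0$ is deleted.
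- An edge labelled $g+h$ becomes two parallel edges labelled $g$ and $h$.
- An edge labelled $gh$ becomes $p\xrightarrow{g}r\xrightarrow{h}q$, for a new $*$-state $r$.
- An edge labelled $g^\circ$ becomes $p\xrightarrow{1}r\xrightarrow{1}q$ and a loop $r\xrightarrow{g}r$, for a new $\circ$-state $r$.

States are numbered so that **each new state is smaller than all earlier ones**.

A path may have no edges. The *peak* of a finite path is its largest state, endpoints included. A *stay* is a finite subpath that begins at a $B$-state $i$ and has peak $i$. Its *weight* is its number of visits to $i$.

**Lemma 4.1.** *Every word in $L_n(f)$ labels a path from $\mathsf{in}$ to $\mathsf{out}$ in the network of $f$ whose stays have weight at most $n+1$.*

A *profile* is a triple of states $(p,i,q)$ with $p,q\le i$. The profile of a path consists of its source, peak and target. Profiles compose by $(p,i,r)(r,j,q)=(p,\max(i,j),q)$.

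State elimination assigns an expression to each profile. Let $R^0_{pq}$ be the sum of the labels of the edges from $p$ to $q$, plus $1$ if $p=q$. For all states $p,i,q$, put
$$z_i=(R^{i-1}_{ii})^{\circ_i},\qquad P(p,i,q)=R^{i-1}_{pi}\,z_i\,R^{i-1}_{iq},\qquad R^i_{pq}=R^{i-1}_{pq}+P(p,i,q).$$

**Lemma 4.2.** *In every network:*

1. *$R^i_{pr}R^i_{rq}\le R^i_{pq}$ whenever $r\le i$.*
2. *$P(\tau)P(\tau')\le P(\tau\tau')$ for composable profiles $\tau,\tau'$.*
3. *$w\le P(\tau)$ whenever $w$ labels a path with profile $\tau$.*
4. *$P(\tau)P(\tau)^\circ\le P(\tau)$ for a profile $\tau=(r,i,r)$, provided that $\circ=B$ or $i$ is a $*$-state.*

*In the network of $f$, moreover, $R^N_{\mathsf{in},\mathsf{out}}=f$.*

**Types.** Fix a network. A *type* is a set of profiles or the extra symbol $\mathbf 1$. The product of two sets of profiles is the set of all composites, and $\mathbf 1$ is an identity. The types form a finite monoid.

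For an idempotent $m\ne\mathbf 1$, define its *stabilisation* by
$$m^\sharp=m\,m_*\,m,\qquad\text{where }m_*=\{(r,i,r)\in m\mid i\text{ is a }*\text{-state}\},$$
and put $\mathbf 1^\sharp=\mathbf 1$. Informally, $m^\sharp$ keeps the profiles that survive unbounded repetition.

For $m\neq\mathbf 1$, write $x:m$ if $x$ is guarded and $x\le P(\tau)$ for every $\tau\in m$. Write $x:\mathbf 1$ if $x\le1$.

**Lemma 4.3.** *The expressions of type $m$ include $0$ and are closed under sums. If $x:m$ and $y:m'$, then $xy:mm'$. If $x:m$ and $m$ is idempotent, then $xx^B:m$ and $xx^*:m^\sharp$.*

A set $T$ of types *covers* $x$ if $x\le\sum_{m\in T}x_m$ for some expressions $x_m:m$. The next lemma comes from reading the factorisation forest theorem as a regular identity, which is then available for both stars.

**Lemma 4.4.** *If a submonoid $T$ covers $x$, then it covers $x^B$. If $T$ is also closed under stabilisation of idempotents, then it covers $x^*$.*

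**Budgets.** A *budget* is a nondecreasing function $\beta:\mathbb N\to\mathbb N$. A path *respects* $\beta$ if every stay that begins after $\ell$ letters have been read has weight at most $\beta(\ell)$.

A nonempty word $w$ *forces* a type $m\ne\mathbf 1$ under $\beta$ if every path that is labelled $w$ and respects $\beta$ has its profile in $m$. By convention, $\mathbf 1$ is forced by $\varepsilon$ and by no other word.

**Definition 4.5.** A type $m$ belongs to $T(e)$ if there is a level $n$ such that, for every budget $\beta$, some word of $L_n(e)$ forces $m$ under $\beta$.

**Lemma 4.6.** *We have $T(e)\cup T(f)\subseteq T(e+f)$ and $T(e)T(f)\subseteq T(ef)$. Each $T(e^\circ)$ is a submonoid containing $T(e)$, and $T(e^*)$ is closed under stabilisation of idempotents.*

**Corollary 4.7.** *Every expression $e$ is covered by $T(e)$.*

*Proof.* We use induction on $e$. The case $0$ is trivial, and $\mathbf 1\in T(1)$. For a letter $a$, let $m$ be the set of profiles of all paths labelled $a$. Then $m\in T(a)$, and $a:m$ by Lemma 4.2(3). Sums and products follow from Lemmas 4.3 and 4.6, and both stars from Lemmas 4.4 and 4.6. ∎

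## 5 Soundness and Completeness

Both remaining parts of Theorem 3.2 follow from one criterion.

**Theorem 5.1.** *Suppose that for every $n$ there is a budget $\beta$ such that each word of $L_n(e)$ labels a path from $\mathsf{in}$ to $\mathsf{out}$ in the network of $f$ that respects $\beta$. Then $\mathsf E\vdash e\le f$.*

*Proof.* By Corollary 4.7, it suffices to derive $x\le f$ whenever $x:m$ and $m\in T(e)$. Let $n$ be a level for $m$ as in Definition 4.5, and let $\beta$ be the budget that the hypothesis gives for $n$. Some $w\in L_n(e)$ forces $m$ under $\beta$. This word labels a path that respects $\beta$ and has a profile $\tau=(\mathsf{in},i,\mathsf{out})$. By Lemma 4.2, $P(\tau)\le R^N_{\mathsf{in},\mathsf{out}}=f$.

If $m\ne\mathbf 1$, then $\tau\in m$, so $x\le P(\tau)$. If $m=\mathbf 1$, then $w=\varepsilon$, so $x\le1\le P(\tau)$ by Lemma 4.2(3). ∎

**Completeness.** If $L_n(e)\subseteq L_k(f)$, Lemma 4.1 supplies the constant budget $k+1$. We obtain the following.

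**Corollary 5.2 (Completeness).** *If $e\sqsubseteq f$, then $\mathsf E\vdash e\le f$.*

**Soundness.** Here we need budgets that grow. They show that the drift in Example 3.5 cannot occur for an expression.

**Theorem 5.3 (Soundness).** *If $\mathsf S\vdash e=f$, then $e\approx f$.*

*Proof.* The axioms of $\mathsf S$ belong to $\mathsf E$, so only the two rules need checking.

For (B2), suppose $f+eg\sqsubseteq g$. By induction, $e^jf\sqsubseteq g$ for every $j$. Since $L_n(e^Bf)$ is the finite union $\bigcup_{j\le n}L_n(e^jf)$, we get $e^Bf\sqsubseteq g$.

For (S3), suppose $g\sqsubseteq f+eg$ with $e$ guarded. Given $n$, choose levels $n=n_0\le n_1\le\cdots$ with $L_{n_j}(g)\subseteq L_{n_{j+1}}(f+eg)$. As $e$ is guarded, every $w\in L_n(g)$ factorises as
$$w=w_1\cdots w_kw_{k+1},\qquad \varepsilon\ne w_j\in L_{n_j}(e)\ \text{ for }j\le k,\qquad w_{k+1}\in L_{n_{k+1}}(f).$$
Follow this factorisation in the network of $e^*f$, using Lemma 4.1 for each factor. The state created for $e^*$ is a $*$-state larger than all states created for $e$. Hence each stay lies within one factor $w_j$ and has weight at most $n_j+1$. If the stay begins after $\ell$ letters, then $j\le\ell+1$.

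The path therefore respects $\beta(\ell)=n_{\ell+1}+1$, which does not depend on $w$. Theorem 5.1 gives $\mathsf E\vdash g\le e^*f$, and Lemma 3.3 gives $g\sqsubseteq e^*f$. ∎

Together with Lemma 3.4, these results prove Theorem 3.2.

## 6 Infinite Words

We now add *$\omega$-expressions*, given by
$$\mathbf u,\mathbf v::=0\mid\mathbf u+\mathbf v\mid e\mathbf v\mid f^\omega\qquad(f\text{ guarded}).$$
They have levels $L_n(\mathbf v)\subseteq A^\omega$, with $L_n(f^\omega)=L_n(f)^\omega$, and $\sqsubseteq$ is defined as before. This is domination of cost functions on infinite words [19].

The system $\mathsf S^\omega$ extends $\mathsf S$ with the laws making $\omega$-expressions a left semimodule over expressions, and with the following for guarded $e$:
$$\text{(W1)}\ \ e^\omega=ee^\omega\qquad\qquad\text{(W2)}\ \ \frac{\mathbf v\le\mathbf u+e\mathbf v}{\mathbf v\le e^\omega+e^*\mathbf u}.$$
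The semimodule laws put every $\omega$-expression into a *normal form* $\sum_je_jf_j^\omega$.

**Theorem 6.1.** *$\mathbf u\sqsubseteq\mathbf v$ if and only if $\mathsf S^\omega\vdash\mathbf u\le\mathbf v$.*

**$\omega B$-regular languages.** An $\omega$-expression also denotes the single language $[\![\mathbf v]\!]=\bigcup_nL_n(\mathbf v)$. These are the $\omega B$-regular languages of [5]. That paper interprets an expression $e$ as a set of sequences of words, and by induction on $e$ this set consists of the sequences whose terms lie in a common $L_n(e)$.

Inclusion of these languages is coarser than domination, because a bound on a finite prefix always exists. Write $\bar e$ for $e$ with every $B$ replaced by $*$. For $\mathbf v$ with normal form $\sum_je_jf_j^\omega$, put
$$\hat{\mathbf v}=\sum_j\bar e_j\,(\bar f_j)^*\,f_j^\omega.$$

**Theorem 6.2.** *$[\![\mathbf u]\!]\subseteq[\![\mathbf v]\!]$ if and only if $\mathsf S^\omega\vdash\mathbf u\le\hat{\mathbf v}$. Consequently, $[\![\mathbf u]\!]=[\![\mathbf v]\!]$ if and only if $\mathbf u=\mathbf v$ follows by equational logic from the theorems of $\mathsf S^\omega$ and the schema*
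$$\text{(Z)}\ \ e\mathbf v=\bar e\mathbf v.$$

The two stages must be kept apart. The schema (Z) gives $(a^*b)^\omega=a^Bb(a^*b)^\omega$, and applying (W2) to this would yield the false inclusion of $(a^*b)^\omega$ in $(a^Bb)^\omega$.

## 7 Related Work

The closest results are the completeness theorems for regular languages. The systems $\mathsf S$, $\mathsf Q$ and $\mathsf E$ play the roles of those in [23], [1, 17] and [18], respectively, and Theorem 6.1 extends Wagner's completeness result for $\omega$-regular expressions [27]. Lemma 3.4 uses Krob's theorem on Conway's group identities [11, 18] and the completeness of left-handed Kleene algebra [3, 13, 18]. The rule (Q4) is a one-sided variant of the implications of Archangelsky and Gorshkov [1]; see Ésik [14] for their relation to the group identities.

Greatest solution rules occur in Cohen's omega algebra [8], in von Wright's refinement algebra [29], and in the $\mu\nu$-expressions of Das and De [12]. In particular, (W2) is a guarded form of Cohen's rule. In those settings greatest solutions describe infinite behaviour. Here the least and greatest solutions already differ on finite words.

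Our networks are a variant of Kirsten's nested distance desert automata [16]. Stabilisation is due to Leung [20]. Factorisation forests are due to Simon [25], and their version with stabilisation, which we reprove in the form we need, is due to Simon [26] and Colcombet [10]. These works decide boundedness questions but do not give axioms for expressions. Our use of growing budgets is close in spirit to Bojańczyk's replacement of a bound by an $\omega$-regular condition [4].

Bojańczyk, Lewandowski and Michno [6] also use factorisation forests in a completeness proof, for rational string functions. Lemma C.2 is Büchi's decomposition [7], derived by an induction on semigroup and alphabet in the manner of Wilke [28]. Its last step eliminates the unknowns of a guarded system one at a time, as in the completeness proofs of [21, 23, 24].

## 8 Future Work

We have axiomatised bounded iteration on finite and infinite words. Bojańczyk and Colcombet also consider a dual exponent $e^S$, whose number of iterations tends to infinity. Our systems do not cover it, alone or together with $B$.

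The least and greatest solution rules also make sense for terms denoting cost functions on finite trees. Lemma 4.4 relies on factorisation forests for words, so a different argument seems necessary there.

**Question.** Are the least and the guarded greatest fixed point rules, with the distributive laws and a law removing unguarded recursion, sound and complete for regular cost functions on finite trees?

## Appendix A. Proofs from Section 3

*Proof of Lemma 3.3.* The law $e^B\le e^*$ and the $*$-instances of regular identities hold at each level.

For an ordinary expression $r$ over variables, let $r_B$ be $r$ with its stars read as $B$. The languages $L_n(r_B)$ are finite, and their union is $L(r)$. For a substitution $\theta$, induction on $r$ gives
$$L_n(r_B\theta)=\bigcup_{u\in L_n(r_B)}L_n(u\theta).$$
If $L(r)=L(r')$, then $L_n(r_B)\subseteq L_k(r'_B)$ for some $k\ge n$. Hence $L_n(r_B\theta)\subseteq L_k(r'_B\theta)$. The converse is symmetric. ∎

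For Lemma 3.4 we use two published results.

**Theorem A.1** ([3, 18]; see also [13]). *Every regular identity holds in every idempotent semiring with a star operation satisfying (B1) and (B2).*

In a semiring satisfying (Q1) and (Q2), star extends to square matrices by the usual block formula. We only need the following part of it. If $M=\begin{pmatrix}K&U\\V&d\end{pmatrix}$ has size $n$ and $d$ is a scalar, then the first $n-1$ entries of $M^*\binom{c'}{c_n}$ are
$$(K+Ud^*V)^*(c'+Ud^*c_n).\tag{1}$$
For a finite group $G$, let $M_G$ have the variable $x_{g^{-1}h}$ in position $(g,h)$. The *group identity* of $G$ says that the first row of $M_G^*$ sums to $(\sum_gx_g)^*$.

**Theorem A.2** (Krob [18]; see [2] for this formulation). *Every regular identity holds in every semiring satisfying (Q1)–(Q3) and all group identities.*

*Proof of Lemma 3.4.* In both $\mathsf Q$ and $\mathsf S$ we will derive that $*$ is monotone, that $1+s\le s^*$, and that $s^*s^*\le s^*$ and $s^{**}\le s^*$. These give:

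$(\dagger)$ The expressions provably below $s^*$ include $0$, $1$ and $s$, and are closed under sum, product and $*$.

**From $\mathsf E$ to $\mathsf Q$.** We work in $\mathsf Q$. Axiom (Q2) gives $s^*=1+ss^*$, and (Q1) then gives monotonicity. By (Q1) and (Q3),
$$s^*=(1^*s)^*1^*=(1+s)^*=(s+1)^*=s^{**}s^*,$$
so $(\dagger)$ holds. Rule (B2) gives $e^B\le e^*$, and Theorem A.1 gives all $B$-instances of regular identities.

By Theorem A.2, it remains to derive the group identities for $*$. Fix $t=s^*$. Suppose that an $n\times n$ matrix $M$ and a column $c$ have all their entries below $t$, and that
$$\Big(\sum_jM_{ij}\Big)^*c_i=t\qquad\text{for all }i.$$
We show by induction on $n$ that the first entry of $M^*c$ is $t$. The group identity is the case $M=M_G$, $s=\sum_gx_g$ and $c_i=1$.

The case $n=1$ is immediate. For $n>1$, put $d=M_{nn}$, $h=d^*\sum_{j<n}M_{nj}$ and $k=d^*c_n$. The hypothesis for row $n$ and (Q1) give $t=h^*k$, so $t=ht+k$.

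For $i<n$, put $e=M_{in}$, $f=\sum_{j<n}M_{ij}$ and $g=c_i$, so that $t=(e+f)^*g$. Rule (Q4) gives $t\le(eh+f)^*(ek+g)$, and $(\dagger)$ gives the converse. Now $eh+f$ is the $i$th row sum of $K+Ud^*V$, and $ek+g$ is the $i$th entry of $c'+Ud^*c_n$. All entries of this matrix and column are below $t$ by $(\dagger)$, so the induction hypothesis applies to (1).

**From $\mathsf Q$ to $\mathsf S$.** We now work in $\mathsf S$. Every $e$ has a guarded expression $e'$ such that $e=e'$ if $e$ is guarded and $e=1+e'$ otherwise. This follows by induction on $e$. The semiring laws handle constants, sums and products. For $*$, we have $e^*=(e')^*=1+e'(e')^*$. The same computation works for $B$, since (B1) and (B2) give $(1+e)^B=e^B$.

From $e^*\le1+(e'+f')e^*$, rule (S3) gives $e^*\le(e'+f')^*=(e+f)^*$. So $*$ is monotone.

To prove $(\dagger)$ we may assume that $s$ is guarded. Then $s^*s^*=1+s(s^*s^*)$, so $s^*s^*\le s^*$. For $x=s^{**}=(ss^*)^*$ we have $s^*x=x+ss^*x=1+s(s^*x)$, so $x\le s^*x\le s^*$.

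We can now derive the laws of $\mathsf Q$.

- **(Q1).** We may assume that $e$ is guarded. The inequality $\ge$ follows from $(\dagger)$. If $f$ is guarded, apply (S3) to $x=(e+f)^*=(1+fx)+ex$. This gives $x\le e^*+e^*fx$, and a second application gives $x\le(e^*f)^*e^*$. If $f$ is not guarded, then $e+f\le e^*f$ and monotonicity suffices.
- **(Q2).** Put $y=1+e(fe)^*f$, and suppose first that $ef$ is guarded. From $y=1+efy$ we get $y\le(ef)^*$. From $f(ef)^*=f+fe\,f(ef)^*$ we get $f(ef)^*\le(fe)^*f$, and hence $(ef)^*\le y$. If $ef$ is not guarded, then $1\le e$ and $1\le f$. Both sides then equal $(e+f)^*$, by monotonicity and $(\dagger)$.
- **(Q3).** We have $1^*=(1+0)^*=0^*=1$.
- **(Q4).** Put $t=(e+f)^*g$, so that $t=g+e't+f't$. The premise gives $t\le(e'k+g)+(e'h+f')t$. Since $e'h+f'$ is guarded, the conclusion follows from (S3) and monotonicity. ∎

## Appendix B. Proofs from Section 4

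*Proof of Lemma 4.1.* A parse of $w$ as a member of $L_n(f)$ determines a path. This path crosses the part of the network built from an occurrence of a subexpression once for each use of that occurrence.

A crossing of the part built from $g^B$ visits the state $r$ created for it at most $n+1$ times, and $r$ is visited in no other way. Between two such crossings, the path visits the state of an enclosing iteration. That state was created earlier, so it is larger than $r$. ∎

*Proof of Lemma 4.2.* Write $R=R^{i-1}$ and $z=z_i$. We use $1+R_{ii}\le z$ and $zz=z$.

(1) We use induction on $i$, the case $i=0$ being vacuous. If $r<i$, expand
$$(R_{pr}+R_{pi}zR_{ir})(R_{rq}+R_{ri}zR_{iq}).$$
By the induction hypothesis, the four summands are below $R_{pq}$, $R_{pi}zR_{iq}$, $R_{pi}zR_{iq}$ and $R_{pi}zR_{ii}zR_{iq}$. Each is therefore below $R^i_{pq}$. If $r=i$, use $R^i_{pi}\le R_{pi}z$ and $R^i_{iq}\le zR_{iq}$.

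We also obtain
$$R_{ir}R_{ri}\le z\qquad(r\le i).\tag{2}$$
This follows from part (1) when $r<i$, and from $R_{ii}\le z$ when $r=i$.

(2) Let $\tau=(p,i,r)$ and $\tau'=(r,j,q)$. If $i=j$, use inequality (2). If $i>j$, then $r<i$ and $P(\tau')\le R_{rq}$, and part (1) gives $R_{ir}R_{rq}\le R_{iq}$. The case $i<j$ is symmetric.

(3) For a path without edges, $1\le P(p,p,p)$. For an edge from $p$ to $q$ labelled $c$, put $i=\max(p,q)$. One of $R_{pi},R_{iq}$ is above $1$ and the other is above $c$, so $c\le P(p,i,q)$. Longer paths follow from part (2).

(4) Put $U=R_{ri}$ and $V=R_{ir}$. The assumption gives $z^\circ\le z^{\circ_i}=z$. By a regular identity and inequality (2),
$$UzV(UzV)^\circ=U(zVU)^\circ zV\le Uz^\circ zV\le UzV.$$

For the last assertion, associate a matrix with each stage of the construction, in the same way as $R^0$. Steps that create no state leave this matrix provably unchanged. A step that creates a state $r$ is undone by eliminating $r$: the elimination adds $g1^*h=gh$, or $(1+g)^\circ=g^\circ$, to entry $(p,q)$, and changes no other entry between earlier states.

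By induction on $i\le N-2$, the restriction of $R^i$ to the states above $i$ is therefore the matrix just before $i$ was created. On $\mathsf{in},\mathsf{out}$ this gives $\begin{pmatrix}1&f\\0&1\end{pmatrix}$, which the last two eliminations do not change. ∎

*Proof of Lemma 4.3.* The claim about sums is clear, and the claim about products follows from Lemma 4.2(2). For $m=\mathbf 1$, the last claim follows from $1^\circ=1$.

Let $m\ne\mathbf 1$ be idempotent and let $x:m$. Each $\tau\in m$ is a composite of $N+2$ profiles from $m$. Two of the $N+1$ intermediate states coincide, so
$$\tau=\tau_1\tau_2\tau_3,\qquad\tau_1,\tau_2,\tau_3\in m,\qquad\tau_2=(r,i,r).$$
If $\tau$ lies in $m^\sharp\subseteq m$, then by definition it has such a factorisation with $i$ a $*$-state.

Take $\circ=B$ for $\tau\in m$, or $\circ=*$ for $\tau\in m^\sharp$. Lemma 4.2 gives
$$x(xx^\circ)x\le P(\tau_1)P(\tau_2)P(\tau_3)\le P(\tau).$$
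Both $x$ and $xx$ have type $m$, so $xx^\circ=x+xx+x(xx^\circ)x\le P(\tau)$. Finally, $xx^\circ$ is guarded. ∎

Lemma 4.4 needs factorisation forests. Let $T$ be a submonoid of types. Let $\sigma$ be the identity on idempotents, or stabilisation if $T$ is closed under it. A *$\sigma$-tree* for a nonempty word over the alphabet $T$ is an ordered tree whose leaves spell the word and whose nodes have values in $T$. There are three kinds of node.

- A leaf has its letter as value, and height $0$.
- A *binary node* has the product of the values of its two children.
- An *iteration node* has one or more children with the same idempotent value $m$, and has value $\sigma(m)$.

**Lemma B.1.** *There is a bound $J$ such that every nonempty word over $T$ has a $\sigma$-tree of height at most $J$.*

*Proof.* For $\sigma=\mathrm{id}$ this is Simon's factorisation forest theorem [25], valid in every finite semigroup. Let $H$ be the bound it gives, and consider $\sigma=\sharp$.

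Let $m\ne\mathbf 1$ be idempotent and put $m'=m^\sharp$. Then $m'=mm'm$. Also $m'$ is idempotent, since $m_*\subseteq m$ and $m_*\subseteq m_*mm_*$.

We claim that $Tm'T\subsetneq TmT$ unless $m'=m$. The inclusion is clear. Suppose that $m=am'b$, and put $a'=mam'$ and $b'=m'bm$. These lie in the finite monoid $mTm$ with identity $m$, and $a'b'=m$. Hence $b'a'=m$, so $m'=m'b'a'=b'a'=m$.

Let $Z_d=\{m\in T\mid |TmT|\le d\}$. This set is closed under multiplication by $T$ on either side. We show by induction on $d$ that every nonempty word over $Z_d$ has a $\sharp$-tree of height at most $d(H+2)$. This suffices, as $Z_0=\emptyset$ and $Z_{|T|}=T$.

Call a word *shallow* if it is empty or has a $\sharp$-tree of height at most $H$. Suppose that a word $u$ over $Z_d$ is not shallow, and let $u'$ be its shortest prefix that is not shallow. An $\mathrm{id}$-tree for $u'$ of height at most $H$ must have an iteration node with a value $m\ne m^\sharp$. Choose one with no other such node below it, and write $u'=vyv'$, where $y$ is the word under that node.

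Then $y$ has a $\sharp$-tree of height at most $H$ with value $m^\sharp$, which lies in $Z_{d-1}$ by the claim. The word $v$ is shallow by minimality of $u'$. So the nonempty prefix $vy$ of $u$ has a $\sharp$-tree of height at most $H+1$ with value in $Z_{d-1}$.

Repeating this, we write any word over $Z_d$ as $y_1\cdots y_kv$, where $v$ is shallow and each $y_j$ has such a tree. If $k=0$ we are done. Otherwise, apply the induction hypothesis to the word of the values of the $y_j$, and replace its leaves by the trees for the $y_j$. If $v$ is nonempty, attach it by a binary node. The height is at most $(d-1)(H+2)+(H+1)+1$. ∎

*Proof of Lemma 4.4.* Take $\sigma=\mathrm{id}$ for $\circ=B$, and $\sigma=\sharp$ for $\circ=*$. Introduce a variable $\gamma_m$ for each $m\in T$, and define ordinary expressions
$$F^0_m=\gamma_m,\qquad F^{j+1}_m=F^j_m+\sum_{m'm''=m}F^j_{m'}F^j_{m''}+\sum_{\substack{m'\text{ idempotent}\\ \sigma(m')=m}}F^j_{m'}(F^j_{m'})^*.$$
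Then $F^j_m$ denotes the words with a $\sigma$-tree of value $m$ and height at most $j$. Put $F_m=F^J_m$. By Lemma B.1,
$$\Big(\sum_{m\in T}\gamma_m\Big)^*=1+\sum_{m\in T}F_m$$
is a regular identity.

Suppose $x\le\sum_mx_m$ with $x_m:m$, and take the $\circ$-instance with $x_m$ in place of $\gamma_m$. Its left side is above $x^\circ$. By Lemma 4.3 and induction on $j$, the instance of $F^j_m$ has type $m$. Since $1:\mathbf 1$ and $\mathbf 1\in T$, it follows that $T$ covers $x^\circ$. ∎

*Proof of Lemma 4.6.* The claim about sums is clear. Put $\beta_\ell(j)=\beta(\ell+j)$. If a path respects $\beta$, then a subpath beginning after $\ell$ letters respects $\beta_\ell$. So if $u$ forces $m$ under $\beta$ and $v$ forces $m'$ under $\beta_{|u|}$, then $uv$ forces $mm'$ under $\beta$.

This proves the claim about products. It also shows that $T(e^\circ)$ is a submonoid containing $T(e)$, because
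$$\{\varepsilon\}\cup L_n(e)\subseteq L_n(e^\circ)\qquad\text{and}\qquad L_n(e^\circ)L_n(e^\circ)\subseteq L_{2n}(e^\circ).$$

Let $m\ne\mathbf 1$ be an idempotent in $T(e^*)$ with level $n$, and fix $\beta$. Choose $w_1,w_2,\ldots\in L_n(e^*)$ in turn so that $w_j$ forces $m$ under $\beta_{\ell_j}$, where $\ell_j=|w_1\cdots w_{j-1}|$. Every word $w_1\cdots w_k$ lies in $L_n(e^*)$, so it suffices to show that one of them forces $m^\sharp$ under $\beta$.

Suppose not. For each $k\ge1$, choose a path $\pi_k$ labelled $w_1\cdots w_k$ that respects $\beta$ and has its profile outside $m^\sharp$. Cut it into pieces labelled $w_1,\dots,w_k$. Their profiles form a sequence of elements of $m$. By König's lemma, there is an infinite sequence $\tau_1\tau_2\cdots$ such that each of its finite prefixes begins the sequence of some $\pi_k$.

Let $i$ be the largest peak that occurs in infinitely many $\tau_j$. Choose $j_0\ge2$ such that $\tau_{j_0}$ has peak $i$ and no later peak is larger.

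- **The state $i$ is a $B$-state.** Take a path $\pi_k$ that agrees with a long prefix of $\tau_1\tau_2\cdots$. It has a stay that begins at $i$ in piece $j_0$ and passes through as many pieces of peak $i$ as we wish. Pieces have nonempty labels, so each visit to $i$ belongs to at most two of them. The weight of this stay can therefore be made larger than $\beta(\ell_{j_0+1})$, a contradiction.
- **The state $i$ is a $*$-state.** Choose $j_0\le j<j'$ such that $\tau_j$ and $\tau_{j'}$ have the same source $r$, and one of $\tau_j,\dots,\tau_{j'-1}$ has peak $i$. Then $\tau_j\cdots\tau_{j'-1}=(r,i,r)$ belongs to $m_*$. Any $\pi_k$ whose sequence begins with $\tau_1\cdots\tau_{j'}$ has its profile in $mm_*m=m^\sharp$, again a contradiction. ∎

## Appendix C. Proofs from Section 6

As for finite words, we first work in a subsystem whose soundness is evident. Call an equation *exact* if it is derivable from the $*$-instances of regular identities, the semimodule laws, (W1) and (W2). These laws are valid for languages. For (W2), repeated use of the premise on a word of $\mathbf v$ either reaches $\mathbf u$ or produces infinitely many nonempty factors from $e$. Exact equations therefore hold at every level.

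Let $\mathsf E^\omega$ be generated by $\mathsf E$ and the exact equations, using equational logic alone. It is sound for domination, and it is contained in $\mathsf S^\omega$ by Lemma 3.4.

**Lemma C.1.** *For guarded $e$, $f$ and $gh$, and for $k\ge1$, the following are exact:*
$$e^\omega\le(e+f)^\omega,\qquad(gh)^\omega=g(hg)^\omega,\qquad(e^k)^\omega=(ee^*)^\omega=e^*e^\omega=e^\omega.$$

*Proof.* We use (W2) with $\mathbf u=0$. The first law follows from $e^\omega\le(e+f)e^\omega$.

From $g(hg)^\omega=gh\,g(hg)^\omega$ we get $g(hg)^\omega\le(gh)^\omega$. By symmetry $h(gh)^\omega\le(hg)^\omega$, and multiplying by $g$ gives the converse.

From $e^\omega=e^ke^\omega$ and the first law we get $e^\omega\le(e^k)^\omega\le(ee^*)^\omega$. Clearly $e^\omega\le e^*e^\omega$. Finally, both $(ee^*)^\omega$ and $e^*e^\omega$ satisfy $\mathbf v=e\mathbf v$, by the identities $ee^*ee^*=eee^*$ and $e^*e=ee^*$. So both are below $e^\omega$. ∎

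**Lemma C.2.** *Let $\Gamma$ be a finite set of variables, let $\theta$ substitute guarded expressions for them, and let $\varphi$ be a morphism from $\Gamma^+$ to a finite semigroup. For every guarded ordinary expression $r$ over $\Gamma$, there is an exact inequality*
$$(r\theta)^\omega\le\sum_j(u_j\theta)(y_j\theta)^\omega,$$
*where the sum is finite, $u_j$ and $y_j$ are ordinary expressions over $\Gamma$, each $y_j$ is guarded, and $\varphi$ is constant on each $L(y_j)$.*

*Proof.* We suppress $\theta$. Let $G=\varphi(L(r))$, and let $D$ be the semigroup generated by $G$. We use lexicographic induction on $(|D|,|G|)$. There is nothing to prove if $|G|\le1$.

For $a\in G$, write $r=y+z$, where $L(y)=L(r)\cap\varphi^{-1}(a)$ and $L(z)=L(r)\setminus L(y)$. Rule (W2) gives $r^\omega\le z^\omega+z^*y\,r^\omega$, and a second application gives
$$r^\omega\le(z^*y)^\omega+(z^*y)^*z^\omega.$$
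The induction hypothesis applies to $z$. We also have $(z^*y)^\omega=z^*(yz^*)^\omega$. The images of $L(z^*y)$ and $L(yz^*)$ lie in the subsemigroups $\{a\}\cup Da$ and $\{a\}\cup aD$, respectively. If one of these is proper for some $a\in G$, the induction hypothesis finishes the proof.

Otherwise, for distinct $a,b\in G$ we have $b\in aD$ and $a\in bD$. So $a\in aD$, and hence $aD=D$. Symmetrically, $Da=D$. This holds for all generators and therefore for all elements, so $D$ is a group.

For $p,q\in D$, let $M_{pq}$ denote $L(r)\cap\varphi^{-1}(p^{-1}q)$, and put $\mathbf v_p=r^\omega$. With $I=D$ and $\mathbf c_p=0$, we have the exact system
$$\mathbf v_p\le\mathbf c_p+\sum_{q\in I}M_{pq}\mathbf v_q\qquad(p\in I).$$
We shrink $I$ while keeping three properties: each $M_{pq}$ is guarded, $\varphi(L(M_{pq}))\subseteq\{p^{-1}q\}$, and each $\mathbf c_p$ is a sum of the required form. For $q\in I$, rule (W2) gives
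$$\mathbf v_q\le M_{qq}^\omega+M_{qq}^*\Big(\mathbf c_q+\sum_{p\in I\setminus\{q\}}M_{qp}\mathbf v_p\Big).$$
Since $\varphi$ maps $L(M_{qq})$ to the identity of $D$, substituting this into the other inequalities preserves the three properties. When $I=\{q\}$, it is the required inequality. ∎

To build the network of a normal form $\mathbf v=\sum_je_jf_j^\omega$, start with $*$-states $\mathsf{in}$ and $r_j$, edges $\mathsf{in}\xrightarrow{e_j}r_j$ and loops $r_j\xrightarrow{f_j}r_j$. Then refine as in Section 4. A *run* is an infinite path from $\mathsf{in}$ that visits some $r_j$ infinitely often.

The proof of Lemma 4.1 shows that each word of $L_n(\mathbf v)$ labels a run whose stays have weight at most $n+1$. As in Lemma 4.2, elimination undoes the refinements. Eliminating the initial states as well gives
$$R^N_{\mathsf{in},r_j}=e_jf_j^*,\qquad R^N_{r_jr_j}=f_j^*.\tag{3}$$

**Proposition C.3.** *Suppose that for every $n$ there is a budget $\beta$ such that each word of $L_n(\mathbf u)$ labels a run in the network of $\mathbf v$ that respects $\beta$. Then $\mathsf E^\omega\vdash\mathbf u\le\mathbf v$.*

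*Proof.* We may assume $\mathbf u=gh^\omega$. We first reduce to summands with types.

Put $T=T(h^*)$ and $\Gamma=\{\gamma_m\mid m\in T,\ m\ne\mathbf 1\}$. As $h$ is guarded, $T(h)\subseteq T\setminus\{\mathbf 1\}$. By Corollary 4.7, $h\le x$ for some $x=\sum_{m\in T\setminus\{\mathbf 1\}}x_m$ with $x_m:m$. Let $\theta$ send each $\gamma_m\in\Gamma$ to the guarded expression $x_m$, and $\gamma_{\mathbf 1}$ to $0$.

Take the expressions $F_m$ from the proof of Lemma 4.4, with $\sigma=\sharp$. A tree without leaves $\mathbf 1$ does not have value $\mathbf 1$, so the regular languages $L(F_m)\cap\Gamma^+$ with $m\ne\mathbf 1$ cover $\Gamma^+$. Choose a morphism $\varphi$ to a finite semigroup that recognises all of them, and apply Lemma C.2 to the sum of the variables in $\Gamma$.

Summands with $L(y_j)=\emptyset$ are provably $0$. Every other $L(y_j)$ lies in some $L(F_m)$ with $m\ne\mathbf 1$, so $y_j\theta:m$. Each $u_j\theta$ is below $x^*$, which $T$ covers by Lemma 4.4. Also $T(g)$ covers $g$. Hence $gh^\omega$ is provably below a finite sum of terms $uy^\omega$ with
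$$u:m\in T(gh^*),\qquad y:m'\in T(h^*),\qquad m'\ne\mathbf 1.$$
Fix one such term. Replacing $y$ by a power, we may assume that $m'$ is idempotent.

Next we find suitable profiles. Take a common level $n$ for $m$ and $m'$, and the budget $\beta$ that the hypothesis gives for $n$. Choose $w_0\in L_n(gh^*)$ forcing $m$ under $\beta$. For $k\ge1$, choose $w_k\in L_n(h^*)$ forcing $m'$ under $\beta_{|w_0\cdots w_{k-1}|}$.

The word $w_0w_1\cdots$ belongs to $L_n(\mathbf u)$, so it labels a run respecting $\beta$. Cut this run into pieces labelled $w_0w_1,w_2,w_3,\dots$. The first has its profile in $mm'$, and the others in $m'$.

The run visits some $r=r_j$ infinitely often, and visits no larger state after first reaching $r$. Choose two later cut points at the same state $p$, with a visit to $r$ between them. Then $(\mathsf{in},i,p)\in mm'$ for some $i$, and $(p,r,p)\in m'$.

Put $W=R^N_{\mathsf{in},p}$, $U=R^N_{pr}$ and $V=R^N_{rp}$. Then $uy\le W$. Also $y\le P(p,r,p)\le UV$, because $R^{r-1}_{pr}z_r\le P(p,r,r)\le U$. By Lemma 4.2(1) and equation (3), $WU\le e_jf_j^*$ and $VU\le f_j^*$.

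It follows that $VyU\le f_j^*$. As $VyU$ is guarded, Lemma 3.3 gives $VyU\sqsubseteq f_jf_j^*$, and this is derivable in $\mathsf E$ by Corollary 5.2. Lemma C.1 now gives
$$uy^\omega=uy(yy)^\omega\le W(UVy)^\omega=WU(VyU)^\omega\le e_jf_j^*(f_jf_j^*)^\omega=e_jf_j^\omega\le\mathbf v.\qquad∎$$

*Proof of Theorem 6.1.* Completeness is Proposition C.3 with constant budgets. For soundness, only (W2) remains to be checked.

Suppose $\mathbf v\sqsubseteq\mathbf u+e\mathbf v$, where $e$ is guarded and $\mathbf u=\sum_je_jf_j^\omega$. Given $n$, choose $n=n_0\le n_1\le\cdots$ with $L_{n_i}(\mathbf v)\subseteq L_{n_{i+1}}(\mathbf u+e\mathbf v)$. Each word of $L_n(\mathbf v)$ has the form $w_1w_2\cdots$ or $w_1\cdots w_kw$, where $\varepsilon\ne w_i\in L_{n_i}(e)$ and $w\in L_{n_{k+1}}(\mathbf u)$.

Follow this factorisation in the network of $1e^\omega+\sum_j(e^*e_j)f_j^\omega$. As in Theorem 5.3, each stay lies within one factor, so the run respects $\beta(\ell)=n_{\ell+1}+1$. Proposition C.3 and the soundness of $\mathsf E^\omega$ give $\mathbf v\sqsubseteq e^\omega+e^*\mathbf u$. ∎

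*Proof of Theorem 6.2.* We have $L(\bar e)=\bigcup_nL_n(e)$, and hence $[\![e\mathbf v]\!]=L(\bar e)[\![\mathbf v]\!]$. It follows that (Z) is valid for $[\![-]\!]$, that equality of these languages is preserved by sums and prefixing, and that $[\![\hat{\mathbf v}]\!]=[\![\mathbf v]\!]$. Domination implies inclusion of these languages, so both "if" directions follow from Theorem 6.1.

Suppose $[\![\mathbf u]\!]\subseteq[\![\mathbf v]\!]$. Each $w\in[\![\mathbf u]\!]$ factorises as $w_0w_1w_2\cdots$, with $w_0\in L_c(e_j)$ and $w_k\in L_c(f_j)$ for $k\ge1$. Here $j$ and $c$ may depend on $w$.

In the network of $\hat{\mathbf v}$, read $w_0\cdots w_c$ in the part built from $\bar e_j(\bar f_j)^*$, which has no $B$-states. Read the remaining factors in the loop $f_j$. Every stay of this run begins after at least $c$ letters and has weight at most $c+1$. The run therefore respects $\beta(\ell)=\ell+1$, which does not depend on $w$. Proposition C.3 gives $\mathsf S^\omega\vdash\mathbf u\le\hat{\mathbf v}$.

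Finally, Lemma C.1 and (Z) give $\mathbf v=\sum_je_jf_j^*f_j^\omega=\hat{\mathbf v}$, so $\mathbf u\le\mathbf v$ follows by equational logic. Applying this to both inclusions proves the second assertion. ∎
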